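\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\it Proof.} }
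\newcommand{\epf}{\hfill $\blacksquare$\medskip}

\begin{document}
\title[Affine matricial R-transforms]
{Algebraic distributions and affine matricial R-transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all probability measures whose R-transform becomes affine when it is
allowed to take values in a matrix algebra. A compactly supported probability
measure on the real line is the distribution of a shifted matrix-valued
semicircular operator in a vector state if and only if its Cauchy transform is
algebraic. Thus every algebraic Cauchy transform is an entry of the solution of a
finite matrix Dyson equation. Equivalently, the algebraic measures are exactly the
vacuum distributions of self-adjoint polynomials in two free creation operators and
their adjoints. No assumption is made on atoms, gaps or singularities of the
density. As an application, we show that an operator monotone function has a
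semidefinite representation valid in all dimensions if and only if it is algebraic.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we solve the inverse problem for affine R-transforms with matrix
coefficients. That is, we find all probability measures which become semicircular
once the scalars are replaced by a matrix algebra.

The R-transform of a compactly supported probability measure $\mu$ is obtained from
its Cauchy transform $G_\mu(z)=\int (z-x)^{-1}d\mu(x)$ by solving the equation
\begin{equation}
G_\mu\left(\frac1z+R_\mu(z)\right)=z .
\end{equation}
Voiculescu \cite{V86} proved that it is additive under free convolution. His proof,
like the later one of Haagerup \cite{Ha}, represents $\mu$ by a Toeplitz operator,
for instance
\begin{equation}\label{toep}
\ell+R_\mu(\ell^*),
\end{equation}
where $\ell$ is a creation operator. This model is universal, but it can be made
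self-adjoint by rescaling only when $R_\mu$ is affine. In all other cases the
positivity of $\mu$ is hidden.

Lenczewski \cite{Le} extended this method to arrays of random variables. His
{\it matricial R-transform} takes values in a commutative algebra generated by
projections, and it linearizes the free, boolean, monotone and several other
convolutions at once. A larger algebra of coefficients also allows complicated
measures to have simple transforms. In \cite[Example 8.1]{Le}, an array of
semicircle laws and point masses, whose matricial R-transform is affine, produces a
free Meixner law. We ask how far this phenomenon goes.

The general finite-dimensional setting for this question is the operator-valued
R-transform \cite{V95} with values in $M_d=M_d(\C)$. An affine transform
$b\mapsto A+\eta(b)$, where $A=A^*$ and $\eta(b)=\sum_iA_i^*bA_i$ is completely
positive, belongs to the shifted semicircular operator \cite{Sh}
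\begin{equation}\label{X}
X=A\otimes 1+\sum_{i=1}^n\left(A_i\otimes\ell_i+A_i^*\otimes\ell_i^*\right),
\end{equation}
which is a {\it self-adjoint} Toeplitz operator of degree one. Its matrix-valued
Cauchy transform is the solution, vanishing at infinity, of the {\it matrix Dyson
equation}
\begin{equation}\label{dyson}
M(z)^{-1}=z-A-\eta(M(z)).
\end{equation}
The problem is to describe the measures $\mu$ for which
\begin{equation}\label{corner}
G_\mu(z)=\langle e,M(z)e\rangle
\end{equation}
for some $d$, $A$, $\eta$ and some unit vector $e\in\C^d$. In the language of
spectral theory, these are the spectral measures at the root of block Jacobi
matrices on trees with finitely many cone types.

There is one evident necessary condition: $G_\mu$ must be an algebraic function.
Algebraicity theorems of this kind are known for free groups \cite{Ao}, for trees
with finitely many cone types \cite{NW}, for random matrices \cite{AZ,RE} and for
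polynomials in free random variables \cite{An,SS}. We know of no converse to them
beyond explicit families of measures. In fact, the available results suggest that
there should be further restrictions. When $\eta$ is symmetric and flat, the density
has only square root edges and cubic root cusps \cite{AEK}. Without flatness, certain
other exponents are known to occur \cite{KR}. For systems of equations with
nonnegative coefficients, Banderier and Drmota \cite{BD} proved that only dyadic
exponents can occur at the dominant singularity.

Our main result, Theorem \ref{main}, says that there is no further restriction:
$$
G_\mu\ \text{is algebraic}\quad\Longleftrightarrow\quad
G_\mu\ \text{has the form \eqref{corner}}.
$$
Both conditions hold if and only if $\mu$ is the vacuum distribution of a
self-adjoint polynomial in $\ell_1,\ell_2,\ell_1^*,\ell_2^*$. In particular, whenever
\eqref{toep} is a polynomial with a positive distribution, it can be replaced by a
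self-adjoint polynomial, at the cost of one more creation operator. The theorem is an
algebraic counterpart of the classical fact that rational Cauchy transforms are
exactly those of finite Hermitian matrices. Full matrix algebras are needed here,
since the statement is false for commutative algebras of coefficients (Remark
\ref{comm}).

The theorem also has a consequence in matrix analysis. For rational $\theta\in[0,1]$,
the inequality $T\le V^\theta$ between matrices can be expressed by a linear matrix
inequality with auxiliary variables, whose coefficients do not depend on the size of
$T$ and $V$ \cite{HNS,FS}. We show that an operator monotone function admits such a
representation precisely when it is algebraic. For $1\times1$ matrices, the existence
of a representation follows from Scheiderer's theorem on convex hulls of curves
\cite{S18}.

It is easy to encode an algebraic function by a finite system of quadratic equations.
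The difficulty is to make the system completely positive. For this we borrow from the
synthesis of passive electrical networks \cite{Ne}. We work in the unit disc with a
class of Herglotz transforms which is closed under Schur complements and under a
certain feedback. Two kinds of equations are then written as feedback equations: an
explicit identity for rational geometric means, and Newton's iteration at a simple
root. Together they handle all algebraic densities which are positive and continuous.
The finitely many remaining singularities are removed by subtracting local models,
much as in the theory of sums of squares on curves \cite{S03}.

Two questions are left open. We give no bound for $d$ in terms of the equation
satisfied by $G_\mu$. Moreover, our maps $\eta$ are in general not symmetric with
respect to the trace, and we do not know which measures are obtained when all $A_i$
are required to be Hermitian.

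The plan of the paper is as follows. Section 2 introduces realizable measures and
relates them to the Dyson equation. The feedback theorem is proved in Section 3 and
applied to geometric means in Section 4 and to algebraic functions in Section 5.
Positive densities are treated in Section 6 and singular points in Section 7. The
main theorem is proved in Section 8. Section 9 deals with operator monotone
functions.

\section{Realizable measures}
Let $\cF_n$ be the full Fock space over $\C^n$. Its orthonormal basis consists of the
words in the letters $1,\ldots,n$, the vacuum $\Omega$ is the empty word, and
$\ell_iw=iw$. Let $\cP_n$ be the unital *-algebra generated by $\ell_1,\ldots,\ell_n$.
It is spanned by the operators $\ell_u\ell_v^*$, where $u,v$ are words, and it
contains the projection $p_n=1-\sum_i\ell_i\ell_i^*$ onto $\C\Omega$. Matrices over
$\cP_n$ will be called {\it polynomial}. A vector in $\C^N\otimes\cF_n$ is {\it finite}
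if it involves finitely many words. Rank one operators formed from finite vectors are
polynomial. Inner products are linear in the second variable.

The number $n$ can always be increased. Indeed, concatenation of words gives
\begin{equation}\label{K}
\cF_{n+m}=\cF_n\otimes\cK ,
\end{equation}
where $\cK$ is spanned by the words which do not begin with one of $1,\ldots,n$. The
algebra $\cP_n$ acts on the first factor, and $p_n$ becomes the projection onto $\cK$.

We write $\D$ for the open unit disc and $\T$ for its boundary. Densities on $\T$ are
taken with respect to the normalized arc length.

\begin{Definition}
{\rm A positive $M_d$-valued measure $\nu$ is {\it realizable in} a compact interval
$I$ if
$$
\nu=\Xi^*E_Y(\cdot)\,\Xi ,
$$
where $E_Y$ is the spectral measure of a self-adjoint $Y\in M_N(\cP_n)$ with spectrum
in $I$, and $\Xi:\C^d\to\C^N\otimes\cF_n$ is a linear map whose values are finite
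vectors. It is {\it realizable in} $\T$ if the same holds with a unitary $Y$.}
\end{Definition}

\begin{Proposition}\label{ops}
Realizable measures have the following properties.
\begin{enumerate}
\item They include point masses, and they are closed under sums and under
$\nu\mapsto q^*\nu q$, where $q$ is a rectangular matrix polynomial (a trigonometric
one in the case of $\T$).
\item The image of a realizable measure under a real polynomial (a real
trigonometric one in the case of $\T$) is realizable in the range of that
polynomial on $I$ (on $\T$).
\item A positive semidefinite matrix trigonometric polynomial is the density of a
measure realizable in $\T$.
\item If a probability measure $\nu$ with mean $m$ is realizable in $[-1,1]$, then so
is the measure $\sigma$ defined by $1/G_\nu(z)=z-m-G_\sigma(z)$.
\end{enumerate}
\end{Proposition}
\pf For (1), take scalar operators and direct sums, and for $q=\sum_jq_jx^j$ replace
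$\Xi$ by $\sum_jY^j\Xi q_j$. For (2), apply the polynomial to $Y$. The operator
$\left(\begin{smallmatrix}\ell_1&p_1\\0&\ell_1^*\end{smallmatrix}\right)$ on
$\C^2\otimes\cF_1$ is a bilateral shift, so arc length is realizable. Now (3) follows
from (1) and the matrix Fej\'er--Riesz theorem \cite{Ro}, according to which the given
density is of the form $q^*q$. Finally, let $\nu$ be realized by $Y$ and a unit vector
$\xi$, and let $Q$ be the projection onto $\xi^\perp$. By the Schur complement formula,
$QYQ$ and the vector $QY\xi$ realize $\sigma$.
\epf

The link with the Dyson equation is the following standard computation (compare
\cite{Lh}).

\begin{Lemma}\label{vac}
Suppose that $L=D\otimes1+\sum_i(B_i\otimes\ell_i+B_i'\otimes\ell_i^*)$ is invertible
on $\C^d\otimes\cF_n$, and let $M$ be the compression of $L^{-1}$ to
$\C^d\otimes\Omega$. Then $M$ is invertible and $M^{-1}=D-\sum_iB_i'MB_i$.
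\end{Lemma}
\pf Decompose $\cF_n\ominus\C\Omega$ according to the last letter of a word. The
compression of $L$ to this subspace is a direct sum of $n$ copies of $L$, and the
vacuum of the $i$-th copy is coupled to $\Omega$ by $B_i$ and $B_i'$. Take the Schur
complement.
\epf

\begin{Proposition}\label{degone}
A probability measure $\mu$ realizable in $I$ is the distribution, in a vector
$e\otimes\Omega$, of an operator \eqref{X} with spectrum in $I$.
\end{Proposition}
\pf Let $\mu$ be realized by $Y$ and $\xi$. Choose $r\ge1$ such that the entries of $Y$
are combinations of the $\ell_u\ell_v^*$ with $|u|,|v|\le r$, and $\xi$ involves only
words shorter than $2r$. Let $\cH_j\subset\C^N\otimes\cF_n$ be spanned by the words of
length at least $j$. Put $\cE'=\cH_0\ominus\cH_{2r}$ and $\cE=\cH_r\ominus\cH_{2r}$.
Writing $xw$ for the result of appending a word $w$ to a vector $x$, we have
$$
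\cH_0=\cE'\oplus\bigoplus_w\cE w,
$$
where $w$ runs over nonempty words of length divisible by $r$. These blocks form a
tree, in which the children of $\cE'$ are the $\cE u$ and the children of $\cE w$ are
the $\cE uw$, with $|u|=r$.

The operator $Y$ changes lengths by at most $r$, and $Y(xw)=(Yx)w$ for $x\in\cH_r$.
Hence $Y$ couples each block only to itself, its parent and its children. It is
therefore given by diagonal blocks $D'$ on $\cE'$ and $D$ on $\cE$ and by couplings
$B_u':\cE'\to\cE$ and $B_u:\cE\to\cE$, none of which depends on $w$. Take
$\C^d=\cE'\oplus\cE$, $A=D'\oplus D$ and $e=\xi$. Let the $A_i$ be the $2n^r$ maps $B_u'$
and $B_u$, extended by zero, each with its own creation operator. The resulting
operator \eqref{X} is a direct sum of copies of $Y$, one of which is rooted at
$\cE'\otimes\Omega$, and of the compression of $Y$ to $\cH_r$.
\epf

A compactly supported real measure will be called {\it algebraic} if its Cauchy
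transform is algebraic over $\C(z)$.

\begin{Proposition}\label{easy}
The distribution of \eqref{X} in $e\otimes\Omega$ is given by \eqref{corner}, where
$M$ is the unique solution of \eqref{dyson} which is holomorphic and zero at infinity.
This distribution is algebraic. Hence so is every scalar measure realizable in an
interval.
\end{Proposition}
\pf Lemma \ref{vac} for $L=z-X$ gives \eqref{dyson}. With $w=1/z$, it becomes the
polynomial system $M=w(1+AM+\eta(M)M)$. Its Jacobian with respect to $M$ at
$(w,M)=(0,0)$ is the identity, so the solution is unique and algebraic.
\epf

\section{Feedback}
We now pass to the unit disc. For a matrix or operator $Z$ we write
$\re Z=(Z+Z^*)/2$.

\begin{Definition}
{\rm Let $\cZ$ be the class of square matrix functions on $\D$ of the form
\begin{equation}\label{herg}
Z(\zeta)=i\Theta+\Xi^*(1+\zeta U)(1-\zeta U)^{-1}\Xi ,
\end{equation}
where $\Theta=\Theta^*$, $U$ is a polynomial unitary and the values of $\Xi$ are finite
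vectors. We identify these functions with their germs at $0$.}
\end{Definition}

Thus $Z\in\cZ$ if and only if $Z$ is holomorphic, $\re Z\ge0$, and the measure in the
Herglotz representation of $Z$ is realizable in $\T$. By Proposition \ref{ops}, the
class $\cZ$ contains $(1-\zeta)/(1+\zeta)$ and all matrix polynomials with $\re Z\ge0$
on $\T$. It is closed under rotations of $\zeta$, under sums, and under {\it
congruences} $Z\mapsto C^*ZC$ with constant rectangular $C$. In particular, it is
closed under direct sums and under passing to principal submatrices.

\begin{Lemma}\label{inv}
Let $Z$ be given by \eqref{herg}, where $U$ is unitary and $\Theta=\Theta^*$ and $\Xi$
are arbitrary bounded Hilbert space operators. Suppose that $Z_0=Z(0)$ is invertible.
Then $Z^{-1}$ has the same form near $0$, with $\Xi$ and $U$ replaced by
$$
\Xi'=\Xi Z_0^{-1}\qquad\text{and}\qquad U'=VU,\qquad
\text{where}\quad V=1-2\,\Xi Z_0^{-1}\Xi^* .
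$$
\end{Lemma}
\pf From $Z_0+Z_0^*=2\Xi^*\Xi$ one checks that $V$ is unitary, that
$\re Z_0^{-1}=\Xi'^*\Xi'$, and that $\Xi'^*V=-Z_0^{-1}\Xi^*$. Since
$Z=Z_0+2\zeta\,\Xi^*U(1-\zeta U)^{-1}\Xi$, the Woodbury identity gives
$$
Z^{-1}=Z_0^{-1}-2\zeta Z_0^{-1}\Xi^*U(1-\zeta VU)^{-1}\Xi Z_0^{-1}
=Z_0^{-1}+2\zeta\,\Xi'^*U'(1-\zeta U')^{-1}\Xi' ,
$$
as required.
\epf

Hence $\cZ$ is closed under inversion when $Z(0)$ is invertible. It is also closed
under the {\it Schur complement} $Z_{11}-Z_{12}Z_{22}^{-1}Z_{21}$ when $Z_{22}(0)$ is
invertible. To see this, add to $Z_{11}$ an imaginary scalar which makes $Z(0)$
invertible, invert, take the first diagonal block, invert again, and subtract the
scalar.

\begin{Definition}
{\rm For a germ $W$ of a holomorphic matrix function at $0$, let $\cZ[W]$ be the set of
Schur complements of the germs $Z+\eta(W)$. Here $Z\in\cZ$, $\eta$ is completely
positive, and the eliminated block, which may be empty, is invertible at $0$.}
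\end{Definition}

The set $\cZ[W]$ contains $\cZ$ and $W$. It is closed under sums and congruences, and
under Schur complements by the quotient formula. It is closed under inversion of germs
invertible at $0$, because $H^{-1}$ is a Schur complement of
$\left(\begin{smallmatrix}0&1\\-1&H\end{smallmatrix}\right)$.

The next theorem allows us to solve equations within $\cZ$. The vanishing condition in
it is what keeps the resulting operator polynomial.

\begin{Theorem}\label{feed}
Let $W$ be a holomorphic germ satisfying
\begin{equation}\label{fb}
W=Z_{11}-Z_{12}(Z_{22}+H)^{-1}Z_{21},
\end{equation}
where $Z=(Z_{jk})\in\cZ$ and $H\in\cZ[W]$. Assume that $Z_{11}(0)$ and
$Z_{22}(0)+H(0)$ are invertible, and that $Z_{12}(0)=0$ and $Z_{21}(0)=0$. Then
$W\in\cZ$.
\end{Theorem}
\pf Write $H$ as a Schur complement of $Z'+\eta(W)$. Adjoin the eliminated coordinates
to the second block of $Z$ and absorb $Z'$ into $Z_{22}$. This preserves the
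hypotheses, so we may assume that
$$
H=\eta(W)=\sum_{i=1}^mC_i^*WC_i .
$$
Let $d$ and $d'$ be the sizes of the two blocks. Equation \eqref{fb} has only one
solution with $W(0)=Z_{11}(0)$, since the difference of two solutions would vanish at
$0$ to a higher order than itself.

Represent $Z$ by \eqref{herg} over $\cP_n$, and use \eqref{K}. The operators
$L_i=\ell_{n+i}p_n$, $1\le i\le m$, are isometries of $\cK$ whose ranges are orthogonal
to each other and to $\Omega$. Put $\Lambda=\sum_iC_i\otimes L_i$ and define
$$
\Gamma:(\C^d\otimes\Omega)\oplus(\C^{d'}\otimes\cK)\to\C^{d+d'}\otimes\cK,
\qquad \Gamma(u,y)=(u+\Lambda y,\,y).
$$
The function ${\bf Z}=\Gamma^*(Z\otimes1_\cK)\Gamma$ has the form \eqref{herg}, with
$U\otimes1_\cK$ and $(\Xi\otimes1_\cK)\Gamma$ in place of $U$ and $\Xi$. Both operators
are matrices over $\cP_{n+m}$. The blocks of ${\bf Z}$ are given by
${\bf Z}_{11}=Z_{11}$, ${\bf Z}_{12}y=Z_{12}\,y(\Omega)$,
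${\bf Z}_{21}u=Z_{21}u\otimes\Omega$ and
$$
{\bf Z}_{22}=(Z_{22}+\eta(Z_{11}))\otimes1+
\sum_i\left(Z_{21}C_i\otimes L_i+C_i^*Z_{12}\otimes L_i^*\right),
$$
where $y(\Omega)$ is the vacuum component of $y$. By the vanishing condition,
$$
{\bf Z}(0)=Z_{11}(0)\oplus\big((Z_{22}(0)+H(0))\otimes1_\cK\big).
$$
This operator has a polynomial inverse. By Lemma \ref{inv}, ${\bf Z}^{-1}$ has the form
\eqref{herg} with polynomial $U'$ and $\Xi'$. Its compression to $\C^d\otimes\Omega$
therefore belongs to $\cZ$.

For small $\zeta$ this compression is the inverse of
$\widetilde W=Z_{11}-Z_{12}MZ_{21}$, where $M$ is the compression of
${\bf Z}_{22}^{-1}$ to $\C^{d'}\otimes\Omega$. So $\widetilde W\in\cZ$. The $L_i$ act as
creation operators on the reducing subspace generated by $\Omega$, and Lemma \ref{vac}
gives
$$
M^{-1}=Z_{22}+\eta(Z_{11})-\sum_iC_i^*Z_{12}MZ_{21}C_i=Z_{22}+\eta(\widetilde W).
$$
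Thus $\widetilde W$ solves \eqref{fb}, and $\widetilde W=W$ by uniqueness.
\epf

\section{Geometric means}
Our first application of feedback produces branch points of arbitrary order. The square
root of a product is known to be a fixed point of a ladder network \cite{AMT}. We need
all rational weights, and we need an equation satisfying the vanishing condition of
Theorem \ref{feed}. All powers are taken with principal branches.

\begin{Theorem}\label{mean}
If $F,F'\in\cZ$ are scalar, $F(0)>0$, $F'(0)>0$, and $\theta\in[0,1]$ is rational, then
$F^{1-\theta}F'^{\,\theta}\in\cZ$.
\end{Theorem}
\pf After rescaling, $F(0)=F'(0)=1$. Fix $k\ge2$ and put $x=(F'/F)^{1/k}$ and
$F_i=Fx^i$ for $0\le i\le k$. We show that $W=\operatorname{diag}(F_1,\ldots,F_{k-1})$
belongs to $\cZ$.

Fix $0<j<k$ and let $\theta=j/k$. Define
$$
g_i=\frac{\min(i,j)\,(k-\max(i,j))}{k},\qquad P(x)=\sum_{i=1}^{k-1}g_ix^{i-1}.
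$$
Taking second differences of the $g_i$, we get $1-\theta+\theta x^k-x^j=(1-x)^2P(x)$.
Hence
\begin{equation}\label{bridge}
x^j=1-\theta+\theta x^k-\frac{(1-x^k)^2}{h(x)},\qquad
h(x)=\frac{(1+x+\cdots+x^{k-1})^2}{P(x)} .
\end{equation}
The numerator of $h$ equals
$$
\sum_{i=1}^{k-1}i\,x^{i-1}+kx^{k-1}+x^k\sum_{i=1}^{k-1}(k-i)x^{i-1}.
$$
The sequence $i/g_i$ is nondecreasing with first term $1/(1-\theta)$, and the sequence
$(k-i)/g_i$ is nonincreasing with last term $1/\theta$. Let
$P_m=\sum_{i\le m}g_ix^{i-1}$ and $P^m=P-P_m$. Summation by parts gives constants
$c_m,c_m'\ge0$ such that
\begin{equation}\label{hrem}
h-\frac1{1-\theta}-\frac{x^k}{\theta}
=k\,\frac{x^{k-1}}{P}+\sum_{m=1}^{k-2}
\left(c_m\frac{P^m}{P}+c_m'\frac{x^kP_m}{P}\right).
\end{equation}

Each fraction on the right is obtained from $1,x,\ldots,x^k$ by positive linear
combinations and parallel sums $a:b=(a^{-1}+b^{-1})^{-1}$. Indeed,
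$$
\frac{x^{k-1}}{P}=\Big(\sum_i\frac{g_i}{x^{k-i}}\Big)^{-1},\qquad
\frac{P^m}{P}=1:\frac{P^m}{P_m},\qquad
\frac{x^kP_m}{P}=x^k:\frac{x^kP_m}{P^m},
$$
and
$$
\frac{P^m}{P_m}=\sum_{i>m}g_i\Big(\sum_{l\le m}\frac{g_l}{x^{i-l}}\Big)^{-1},\qquad
\frac{x^kP_m}{P^m}=\sum_{l\le m}g_l\Big(\sum_{i>m}\frac{g_i}{x^{k-i+l}}\Big)^{-1}.
$$
These operations are homogeneous of degree one, and all functions involved are
positive at $\zeta=0$. Since $F_0,\ldots,F_k\in\cZ[W]$, the product $H_j$ of $F$ and the
right side of \eqref{hrem} belongs to $\cZ[W]$. Multiplying \eqref{bridge} by $F$, we
obtain
$$
F_j=(1-\theta)F+\theta F'-\frac{(F-F')^2}{F/(1-\theta)+F'/\theta+H_j}.
$$
This is an equation of the form \eqref{fb} with
$$
Z=F\begin{pmatrix}1-\theta&1\\1&(1-\theta)^{-1}\end{pmatrix}
+F'\begin{pmatrix}\theta&-1\\-1&\theta^{-1}\end{pmatrix}.
$$
Both constant matrices are positive semidefinite, so $Z\in\cZ$. The off-diagonal
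entries $F-F'$ vanish at $0$. Take the direct sum over $j$ and apply Theorem
\ref{feed}.
\epf

By iteration, the theorem extends to rational means of several functions.

\begin{Example}
{\rm For $k=3$ and $j=1$, the identity used above reads
$$
x=\frac23+\frac{x^3}3-
\frac{(1-x^3)^2}{\frac32+3x^3+\frac92\left(1:\frac x2\right)
+9\left(x:\frac{x^2}2\right)} .
$$}
\end{Example}

\section{Algebraic functions in the disc}
In order to multiply functions, we encode them in triangular matrices. Put
$$
T(h)=\begin{pmatrix}1&2h\\0&1\end{pmatrix},\qquad
\cB=\{h:T(h)\in\cZ\},\qquad \cB[W]=\{h:T(h)\in\cZ[W]\}.
$$
The elements of $\cB$ are bounded by $1$. We write $\|h\|$ for the supremum norm on
$\D$.

\begin{Lemma}\label{ball}
The sets $\cB$ and $\cB[W]$ are convex, closed under products, and contain all
polynomials of norm at most $1$. If $h\in\cB$ and $h(0)=0$, then $h/\zeta\in\cB$. If
$F\in\cZ$ is scalar, then $1/(1+F)\in\cB$.
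\end{Lemma}
\pf Convexity and the claim about polynomials are clear. Place $T(h_1)$ on the
coordinates $1,2$ and $T(h_2)$ on the coordinates $2,3$, add them, and eliminate the
second coordinate. The Schur complement is $T(-h_1h_2)$, and a congruence changes the
sign.

A bounded holomorphic $h$ lies in $\cB$ exactly when the density
$\left(\begin{smallmatrix}1&h\\ \bar h&1\end{smallmatrix}\right)$ is realizable in $\T$.
Proposition \ref{ops}(1) with $q=\operatorname{diag}(1,\bar\zeta)$ replaces $h$ by
$h/\zeta$. Finally, $T(1/(1+F))$ is the Schur complement of the last entry in
$$
\begin{pmatrix}1&0&\sqrt2\\0&1&0\\0&-\sqrt2&1+F\end{pmatrix}.
$$
This matrix is in $\cZ$, since its real part is positive semidefinite when $F=0$.
\epf

\begin{Definition}
{\rm Let $\cA$ be the set of functions $h$ on $\D$ such that for each $\varepsilon>0$
there is a polynomial $P$ with $h-P\in\varepsilon\cB$.}
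\end{Definition}

By Lemma \ref{ball}, $\cA$ is a subalgebra of the disc algebra. It contains the
polynomials, and it contains $h/\zeta$ whenever $h\in\cA$ and $h(0)=0$.

\begin{Lemma}\label{strict}
If $h\in\cA$ and $\|h\|<1$, then $h\in\cB$. If $F$ is a square matrix over $\cA$ and
$\re F$ is positive definite on $\T$, then $F\in\cZ$.
\end{Lemma}
\pf Write $h=P+\varepsilon s$ with $s\in\cB$. For small $\varepsilon$ we have
$\|P\|\le1-\varepsilon$, and convexity gives $h\in\cB$. Similarly, write
$F=P+\varepsilon\sum_{j,l}s_{jl}e_{jl}$, where $s_{jl}\in\cB$ and the $e_{jl}$ are the
matrix units of $M_d$. Each $1+s_{jl}e_{jl}$ is the sum of a congruence of $T(s_{jl})$
and a positive semidefinite constant, so it lies in $\cZ$. For small $\varepsilon$, the
polynomial $P-\varepsilon d^2$ has positive real part on $\T$. Hence
$F=(P-\varepsilon d^2)+\varepsilon\sum_{j,l}(1+s_{jl}e_{jl})\in\cZ$.
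\epf

The second application of feedback is a version of Hensel's lemma.

\begin{Lemma}\label{hensel}
Let $g$ belong to the disc algebra, and let $Q$ be a polynomial with coefficients in
$\cA$. If $Q(g)=0$ and $Q'(g)$ has no zeros in $\overline\D$, then $g\in\cA$.
\end{Lemma}
\pf Choose a polynomial $b$ such that $1-bQ'(g)$ has norm less than $1/8$ and is
$O(\zeta^2)$. For $0<\delta<1$, choose a polynomial $P$ such that $g-P$ has norm less
than $\delta$ and is $O(\zeta^2)$. Expand
$$
y-bQ(P+y)=\sum_ja_jy^j,\qquad a_j\in\cA .
$$
Then $a_0=-bQ(P)$ and $a_1=1-bQ'(P)$ are $O(\zeta^2)$. With a constant $C$ independent
of $\delta$, we have $\|a_0\|\le C\delta$, $\|a_1\|\le1/8+C\delta$, and $\|a_j\|\le C$
for all $j$.

Let $\varepsilon>0$ and define $s$ by $g=P+\varepsilon\zeta^2s$. Since $y=g-P$ satisfies
$y=\sum_ja_jy^j$, we get $s=\frac12(a+\zeta^2\Psi)$, where
$$
a=\frac{2a_0}{\varepsilon\zeta^2},\qquad
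\Psi=\frac{2a_1}{\zeta^2}\,s+\sum_{j\ge2}2a_j\varepsilon^{j-1}\zeta^{2j-4}s^j .
$$
Take $\varepsilon$ small, and then $\delta$ small. Then $\|a\|<1$, and the norms of the
coefficients of the powers of $s$ in $\Psi$ have sum less than $1$. Put $W=T(s)$. By
Lemmas \ref{ball} and \ref{strict}, $a\in\cB$ and $\Psi\in\cB[W]$.

Now $W$ satisfies \eqref{fb} with $H=\frac12T(\Psi)$ and
$$
Z_{11}=T(a/2),\qquad Z_{12}=\zeta e_{11},\qquad Z_{21}=\zeta e_{22},\qquad
Z_{22}=\tfrac12\,1_2 .
$$
The $4\times4$ matrix $Z$ is in $\cZ$. It is half the sum of $T(a)$ placed on the
coordinates $1,2$, of $T(\zeta)$ on the coordinates $1,3$, and of $T(\zeta)$ on the
coordinates $4,2$, in this order. Theorem \ref{feed} gives $s\in\cB$, and so
$g-P\in\varepsilon\cB$.
\epf

\begin{Lemma}\label{root}
For $k\ge2$, the function $t=(1-\zeta)^{1/k}$ belongs to $\cA$.
\end{Lemma}
\pf By Lemma \ref{hensel}, $t_\varepsilon=(1+\varepsilon-\zeta)^{1/k}\in\cA$ for
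$\varepsilon>0$. We have
$$
t_\varepsilon-t=\frac{\varepsilon}{D},\qquad D=\sum_{j=0}^{k-1}t_\varepsilon^{\,j}\,t^{k-1-j}.
$$
Each summand is a geometric mean of $1+\varepsilon-\zeta$, $1-\zeta$ and $1$, so it lies
in $\cZ$ by Theorem \ref{mean}. Let $c=\frac12\varepsilon^{1-1/k}\sin(\pi/2k)$. Since
$\re t_\varepsilon^{k-1}\ge2c$, Lemma \ref{strict} shows that
$t_\varepsilon^{k-1}-c\in\cZ$. Hence $D/c-1\in\cZ$, and $c/D\in\cB$ by Lemma \ref{ball}.
Thus $t_\varepsilon-t\in(\varepsilon/c)\cB$, and $\varepsilon/c\to0$ as
$\varepsilon\to0$.
\epf

\begin{Theorem}\label{disc}
Every algebraic function in the disc algebra belongs to $\cA$. Consequently, a square
matrix of such functions whose real part is positive definite on $\T$ belongs to $\cZ$.
\end{Theorem}
\pf Let $h$ be such a function, and let $b_1,\ldots,b_r\in\T$ be its singular points. By
Puiseux's theorem, there is $k\ge2$ such that near each $b_j$ the function $h$ is a
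convergent power series in $t_j=(1-\bar b_j\zeta)^{1/k}$. For $c\in\overline\D$, put
$\pi_c=t_j$ if $c=b_j$, and $\pi_c=\zeta-c$ otherwise. Let $\cO$ be the ring of
functions on $\overline\D$ which near each $c$ are convergent power series in $\pi_c$.
Let $R=\C[\zeta,t_1,\ldots,t_r]$, and let $R'$ consist of the quotients $a/b$, where
$a,b\in R$ and $b$ has no zeros in $\overline\D$. By Lemma \ref{root}, $R\subset\cA$.
By Lemma \ref{hensel} applied to $by-1$, also $R'\subset\cA$.

An element of $\cO$ vanishing at $c$ is divisible by $\pi_c$ in $\cO$. The same is true
in $R'$. To prove this, it suffices to divide $\zeta-c$ and the $t_j-t_j(c)$ by
$\pi_c$. If $c=b_j$, then $\zeta-c=-b_jt_j^k$. If $c\ne b_j$, then
$$
t_j-t_j(c)=\frac{-\bar b_j(\zeta-c)}{\prod_\omega(t_j-\omega t_j(c))},
$$
where $\omega$ runs over the $k$-th roots of unity other than $1$. The denominator has
no zeros, because $t_j(c)\neq0$ and $t_j$ takes values in the sector
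$|\arg w|\le\pi/2k$.

We now make $h$ a simple root by Tougeron's device \cite{To}. Let $Q$ be the minimal
polynomial of $h$ over $\C(\zeta)$, with denominators cleared. The nonzero function
$Q'(h)\in\cO$ has finitely many zeros. So $Q'(h)=\pi u$, where $\pi$ is a product of
factors $\pi_c$ and $u\in\cO$ has no zeros. By repeatedly subtracting a constant and
dividing by one of these factors, we can write
$$
h=h_0+\pi^2g,\qquad h_0\in R,\quad g\in\cO .
$$
Expand $Q(h_0+\pi^2y)=\sum_jc_jy^j$, with $c_j\in R$. For $j\ge2$, the coefficient $c_j$
is divisible by $\pi^4$. Next, $c_1=\pi^2Q'(h_0)\in\pi^3\cO$, since
$Q'(h_0)-Q'(h)\in\pi^2\cO$. Finally, $c_0=-\sum_{j\ge1}c_jg^j\in\pi^3\cO$. By the
preceding paragraph, $\widetilde Q(y)=\pi^{-3}Q(h_0+\pi^2y)$ has coefficients in $R'$.
Moreover, $\widetilde Q(g)=0$ and $\widetilde Q'(g)=u$. Lemma \ref{hensel} gives
$g\in\cA$, and hence $h\in\cA$. The last assertion follows from Lemma \ref{strict}.
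\epf

\section{Positive densities}
We return to the real line. Algebraic measures form a vector space, and it is closed
under multiplication by real rational functions without poles on the support. If
$q\nu$ is algebraic for a nonzero polynomial $q$ and a compactly supported finite
measure $\nu$, then $\nu$ is algebraic, since $G_{q\nu}-qG_\nu$ is a polynomial.

We shall need the structure of a positive algebraic measure $\mu$ (compare
\cite{AZ}). At each real point $a$, the restriction of $G_\mu$ to the upper half-plane
has a convergent Puiseux expansion, which is a power series for all but finitely many
$a$. The exponents are at least $-1$, and the term with exponent $-1$ accounts for the
atom at $a$. By Stieltjes inversion, $\mu$ consists of finitely many atoms and of an
algebraic measure $v(x)\,dx$, where $v$ is real analytic outside a finite set. Unless
$v=0$, its support is a finite union
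\begin{equation}\label{S}
S=\bigcup_{l=1}^g[\alpha_l,\beta_l],\qquad
\alpha_1<\beta_1<\alpha_2<\cdots<\beta_g ,
\end{equation}
and $v$ has finitely many zeros in $S$. For any set of the form \eqref{S}, put
$$
u_S(x)=\prod_{l=1}^g|(x-\alpha_l)(x-\beta_l)|^{-1/2}\quad\text{for }x\in S,
$$
and $u_S=0$ elsewhere.

\begin{Theorem}\label{pos}
Let $v(x)\,dx$ be an algebraic measure on $S$ such that $v/u_S$ extends to a strictly
positive continuous function on $S$. Then it is realizable in $[\alpha_1,\beta_g]$.
\end{Theorem}
\pf We fold $S$ onto one interval by a rational function known from the theory of
finite gap Jacobi matrices \cite{Yu}. Define $\phi$ by
$$
\frac{\phi(z)+1}{\phi(z)-1}=\prod_{l=1}^g\frac{z-\alpha_l}{z-\beta_l}.
$$
The right side maps the upper half-plane into the lower one and equals $1$ at infinity.
So $\phi$ is a real rational function of degree $g$ which preserves the upper
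half-plane and has a pole at infinity. Therefore
$$
\kappa\phi(z)=z-c_0-\sum_{l=1}^{g-1}\frac{\gamma_l^2}{z-c_l},\qquad\kappa,\gamma_l>0,
$$
with real $c_l$. We have $\phi^{-1}([-1,1])=S$, and $\phi$ maps each interval of $S$
diffeomorphically onto $[-1,1]$.

Let $J$ be the symmetric $g\times g$ matrix with $J_{ll}=c_l$ for $0\le l<g$, with
$J_{0l}=J_{l0}=\gamma_l$ for $l\ge1$, and with zeros elsewhere. For $x\in S$, the vector
$$
\psi(x)=\Big(1,\frac{\gamma_1}{x-c_1},\ldots,\frac{\gamma_{g-1}}{x-c_{g-1}}\Big)^{\!\top}
$$
is an eigenvector of $J+\kappa\phi(x)e_{00}$ with eigenvalue $x$. In particular, for
$y\in[-1,1]$, the eigenvalues of $J+\kappa ye_{00}$ are the $g$ points of
$\phi^{-1}(y)$, and the corresponding vectors $\psi(x)$ form a basis. Let $\Sigma$ be
the image under $\phi$ of the matrix measure $|\psi|^{-2}\psi\psi^\top v\,dx$. Its
density is
$$
w(y)=\sum_{\phi(x)=y}\frac{\psi(x)\psi(x)^\top v(x)}{|\psi(x)|^2\phi'(x)} .
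$$
By the hypothesis, $\sqrt{1-y^2}\,w(y)$ is continuous and positive definite on
$[-1,1]$. The entries of $\Sigma$ are algebraic. This is seen by expanding
$|\psi(x)|^{-2}\psi(x)\psi(x)^\top/(z-\phi(x))$ into partial fractions in $x$ and
integrating against $v$.

Lift $\Sigma$ to the conjugation invariant measure on $\T$ whose image under
$e^{i\theta}\mapsto\cos\theta$ is $\Sigma$. Its density is a constant multiple of
$|\sin\theta|\,w(\cos\theta)$, so it is continuous and positive definite. Its Herglotz
transform
$$
F(\zeta)=\int\frac{1-\zeta^2}{1-2y\zeta+\zeta^2}\,d\Sigma(y)
$$
is algebraic and has bounded real part. A leading term with negative exponent in a
Puiseux expansion of $\langle u,Fu\rangle$ at a point of $\T$ would make the real part
unbounded. By polarization, $F$ is therefore continuous on $\overline\D$. Theorem
\ref{disc} gives $F\in\cZ$, and Proposition \ref{ops}(2) shows that $\Sigma$ is
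realizable in $[-1,1]$.

Let $Y$ and $\Xi$ realize $\Sigma$. The polynomial operator
$Y'=J\otimes1+\kappa e_{00}\otimes Y$ has spectrum in $S$, and
$\xi=\sum_le_l\otimes\Xi e_l$ is a finite vector. For every polynomial $f$,
$$
\langle\xi,f(Y')\xi\rangle
=\int\frac{\psi(x)^\top f(J+\kappa\phi(x)e_{00})\,\psi(x)}{|\psi(x)|^2}\,v(x)\,dx
=\int f(x)v(x)\,dx .
$$
This completes the proof.
\epf

\section{Singular points}
It remains to deal with the points at which the hypothesis of Theorem \ref{pos} fails.
We show that the behavior of the density at such a point can be matched, to any order,
by a realizable measure.

\begin{Definition}
{\rm An {\it admissible germ} is a real function $w(y)$, defined for small $y\neq0$,
which is the imaginary part of the boundary value from the upper half-plane of a
convergent Puiseux series with exponents greater than $-1$. It is {\it positive} if
$w>0$ on both sides of $0$. It is {\it one-sided} if $w>0$ for $y>0$ and $w=0$ for
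$y<0$. Its {\it orders} are its leading exponents on the two sides.}
\end{Definition}

Equivalently, $w$ is given on each side by a convergent real Puiseux series in $|y|$
with exponents greater than $-1$, and the terms with integer exponents come from one
power series in $y$, common to both sides. The other terms on the two sides are
independent. Admissibility is preserved by real analytic changes of the variable and by
real analytic factors. The density of an algebraic measure is admissible at every
point.

\begin{Lemma}\label{circ}
Let $w$ be a positive admissible germ with equal orders, and let $K\in{\mathbb N}$. There
is an absolutely continuous measure, realizable in $\T$, whose density at $e^{i\theta}$
is $w(\theta)+O(|\theta|^K)$ near $\theta=0$ and $O(|\theta-\pi|^K)$ near $\theta=\pi$.
\end{Lemma}
\pf The common order cannot be an odd integer, so it equals $2m+\gamma$, where $m\ge0$
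is an integer and $|\gamma|<1$. Let $\lambda=(1-\zeta)/(1+\zeta)$, so that
$\lambda=-i\tan(\theta/2)$ on $\T$. By admissibility,
$$
w(\theta)=|1-\zeta|^{2m}\re f(\lambda),\qquad\zeta=e^{i\theta},
$$
for a Puiseux series $f=c\lambda^\gamma+\cdots$. Positivity on both sides means that
$|\arg c|<(1-|\gamma|)\pi/2$. Thus $f_0=(f/\lambda^\gamma)^{1/(1-|\gamma|)}$ is a
convergent power series in some root $(1-\zeta)^{1/k}$, and its constant term $c_0$
satisfies $\re c_0>0$.

Let $L=K+1$, and let $P$ be a polynomial in $(1-\zeta)^{1/k}$ with
$P=f_0+O(|1-\zeta|^L)$. Put
$$
B=\frac{1+a\zeta}{1-a\zeta},\qquad a=\frac{c_0-1}{c_0+1},\qquad
\chi_N=1-\Big(1-\Big(\frac{\zeta+\zeta^2}2\Big)^N\Big)^L .
$$
Then $\re B>0$ on $\overline\D$, $B(0)=1$ and $B(1)=P(1)$. The polynomials $\chi_N$ are
uniformly bounded on $\overline\D$ and tend to zero uniformly away from $\zeta=1$. Hence,
for large $N$, the function $F_0=B+\chi_N(P-B)$ has positive real part on
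$\overline\D$. It belongs to $\cZ$ by Theorem \ref{disc}. It also satisfies $F_0(0)=1$
and $F_0=f_0+O(|1-\zeta|^L)$.

Since $\lambda$ and $1/\lambda$ lie in $\cZ$ and equal $1$ at the origin, Theorem
\ref{mean} gives
$$
F=\lambda^\gamma F_0^{1-|\gamma|}\in\cZ .
$$
We have $F=f+O(|1-\zeta|^K)$ near $1$. The function $F$ is bounded away from $\pm1$,
and it is $O(|\zeta\mp1|^{-|\gamma|})$ at these two points. So its Herglotz measure is
absolutely continuous, with density $\re F$. Multiply this measure by
$|1-\zeta|^{2m}|q(\zeta)|^2$, where $q$ is a polynomial which is $1+O(|1-\zeta|^L)$ at $1$
and $O(|1+\zeta|^L)$ at $-1$.
\epf

\begin{Theorem}\label{local}
Let $w$ be a positive (respectively, one-sided) admissible germ, and let
$K\in{\mathbb N}$. There is a measure, realizable in $[-1,1]$ (respectively, in
$[0,1]$), which has no atom at $0$ and has density $w(y)+O(|y|^K)$ near $0$.
\end{Theorem}
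\pf The set of germs for which the conclusion holds in $[-1,1]$ for all $K$ is closed
under sums and reflection. We distinguish four cases.

(a) {\it $w$ is positive with equal orders.} Apply Lemma \ref{circ} to
$2\pi w(\sin\theta)\cos\theta$ and take the image under $y=\sin\theta$.

(b) {\it $w$ is one-sided.} Then $w$ has no integer exponents. Put $y=\sin^2(\theta/2)$
and consider the even germ $\pi w(y)\,|dy/d\theta|$. Its exponents have the form
$2\beta+1+2j$, where $\beta$ is an exponent of $w$ and $j\ge0$ is an integer. None of
them is an odd integer, so this germ is admissible. Apply Lemma \ref{circ} with $2K+1$ in
place of $K$, and take the image under $y=\sin^2(\theta/2)$.

In the remaining cases $w$ is positive with different orders. After a reflection, its
order $\alpha$ on the right is smaller than its order $\beta$ on the left.

(c) {\it $\beta$ is not an odd integer.} Let $a(y)$ be the common power series of $w$.
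It has order at least $\beta$. Define $w_1=w$ on the left. On the right, put $w_1=a$ if
$\beta$ is an even integer, and $w_1=a+y^\beta$ otherwise. Then $w_1$ is admissible and
falls under (a), while $w-w_1$ falls under (b).

(d) {\it $\beta=2m+1$, where $m\ge0$ is an integer.} Choose a rational
$\alpha'\in(2/3,1)$ with $\alpha<2m+\alpha'$. Then choose a rational
$\delta\in(0,1-\alpha')$ so small that $w=c|y|^\beta+o(|y|^{\beta+\delta})$ on the left,
where $c>0$. Consider the germ equal to $y^{-\alpha'}$ on the right and to
$|y|^{1-2\alpha'}(1-|y|^\delta)$ on the left. Its exponents lie in $(-1,0)$, so it falls
under (c). Let $\nu$ be a realizable measure which matches it up to $O(|y|)$. Since
$\nu$ is algebraic and has no atom at $0$, the terms of $G_\nu$ with negative exponents
are determined by the density. Hence
$$
G_\nu(z)=c_1z^{-\alpha'}\big(1+O(|z|^{1-\alpha'})\big),\qquad c_1\neq0 .
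$$
Normalize $\nu$ and let $\sigma$ be the realizable measure of Proposition \ref{ops}(4).
It has no atom at $0$, because $G_\sigma$ is bounded there. Also,
$\im G_\sigma=\im G_\nu/|G_\nu|^2$ on the real axis near $0$. So a positive multiple $w_2$
of the density of $\sigma$ has order $\alpha'$ on the right and satisfies
$$
w_2(y)=|y|-|y|^{1+\delta}+o(|y|^{1+\delta})\qquad\text{on the left}.
$$
The germ $cy^{2m}w_2$ is that of a realizable measure. The difference $w-cy^{2m}w_2$ is
admissible and positive, with orders $\alpha$ and $\beta+\delta$. It therefore falls
under (c).
\epf

\section{Realization theorem}
We can now prove the main result.

\begin{Theorem}\label{main}
For a compactly supported probability measure $\mu$ on the real line, the following
conditions are equivalent:
\begin{enumerate}
\item the Cauchy transform $G_\mu$ is algebraic;
\item there are $d\in{\mathbb N}$, a Hermitian $A\in M_d$, a completely positive map
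$\eta:M_d\to M_d$ and a unit vector $e\in\C^d$ such that
$G_\mu(z)=\langle e,M(z)e\rangle$, where $M$ is the solution of
$$
M(z)^{-1}=z-A-\eta(M(z))
$$
which is holomorphic and zero at infinity;
\item $\mu$ is the vacuum distribution of a self-adjoint polynomial in
$\ell_1,\ell_2,\ell_1^*,\ell_2^*$.
\end{enumerate}
In (2), the corresponding operator \eqref{X} can be chosen with spectrum in the convex
hull of the support of $\mu$.
\end{Theorem}
\pf Proposition \ref{easy} shows that (3) implies (1).

Assume (2). Every completely positive map has the form $\eta(b)=\sum_iA_i^*bA_i$, so
$\mu$ is the distribution of an operator \eqref{X} in $e\otimes\Omega$. The operators
$S_j=\ell_1^j\ell_2$, $j\ge1$, are isometries of $\cF_2$ whose ranges are orthogonal to
each other and to $\Omega$. Replacing each $\ell_i$ by $S_i$ gives
$\widetilde X\in M_d(\cP_2)$ with the same distribution. The row $V=(S_1,\ldots,S_d)$ is an
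isometry, so $V\widetilde XV^*\in\cP_2$ has distribution $\mu$ in the finite unit vector
$\xi=V(e\otimes\Omega)$, which is orthogonal to $\Omega$. The reflection in
$(\xi-\Omega)^\perp$ belongs to $\cP_2$ and exchanges $\xi$ and $\Omega$. Conjugating by
it gives (3).

Assume (1). By Propositions \ref{degone} and \ref{easy}, condition (2) and the last
assertion will follow if we show that $\mu$ is realizable in the convex hull of its
support. Point masses are realizable, so it suffices to treat the part $v(x)\,dx$, with
support \eqref{S}.

Let $\Delta$ consist of the endpoints of the intervals of $S$ and of the finitely many
interior points at which $v$ is not analytic or vanishes. Choose $K\ge1$ so large that
$$
u=q^2u_S,\qquad\text{where}\quad q(x)=\prod_{a\in\Delta}(x-a)^K,
$$
satisfies $u/v\to0$ at each point of $\Delta$, within $S$. Let $a\in\Delta$. The germ of
$v-u$ at $a$ is admissible. It is positive if $a$ is an interior point, and one-sided up
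to reflection if $a$ is an endpoint. Theorem \ref{local}, after an affine change of
variable, gives a measure which is realizable in a subinterval of $S$, has no atom at
$a$, and has density $v-u+o(u)$ near $a$ in $S$.

This measure is algebraic, so it has finitely many atoms and singular points. Multiply
it by the square of a real polynomial which is $1+O(|x-a|^{2K+1})$ at $a$ and has a zero
of order $K+1$ at each of these points, and at each point of $\Delta$, other than $a$.
We obtain a realizable measure $v_a(x)\,dx$ such that
\begin{equation}\label{va}
\frac{v_a}{u}\ \text{ is continuous on }S\setminus\{a\},\qquad
\frac{v-v_a}{u}\to1\ \text{ at }a .
\end{equation}
Choose disjoint neighborhoods $N_a$ of the points $a\in\Delta$ in $S$, with
$(v-v_a)/u\ge1/2$ on $N_a$.

Fix $\kappa>0$ such that $\kappa(x-a)^2\le1$ for all $x,a\in S$, and put
$$
\chi_a(x)=1-\big(1-(1-\kappa(x-a)^2)^N\big)^{K+1},\qquad
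\rho=v-\sum_{a\in\Delta}\chi_a^2v_a .
$$
On $S$ we have $0\le\chi_a\le1$ and $1-\chi_a=O(|x-a|^{2K+2})$. Moreover,
$\chi_a\to0$ uniformly on $S\setminus N_a$ as $N\to\infty$. By \eqref{va}, $\rho/u$
extends continuously to $S$. On $N_a$ it is at least
$$
\frac12-\sum_{b\in\Delta\setminus\{a\}}\frac{\chi_b^2v_b}{u},
$$
and outside the $N_a$ it converges uniformly to $v/u$, which is bounded below there by a
positive constant. Hence $\rho/u$ is strictly positive on $S$ for large $N$.

The measure $\rho\,dx$ is algebraic, being a difference of algebraic measures.
Therefore $\rho q^{-2}dx=(\rho/u)\,u_S\,dx$ is algebraic too, and it is realizable by
Theorem \ref{pos}. Proposition \ref{ops}(1) now shows that
$$
v=q^2\,(\rho q^{-2})+\sum_{a\in\Delta}\chi_a^2v_a
$$
is the density of a measure realizable in $[\alpha_1,\beta_g]$.
\epf

\begin{Example}
{\rm Let $P$ be a real polynomial. For small real $\varepsilon$, the function
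$z+\varepsilon P(z)$ is the R-transform of a compactly supported probability measure
\cite{BV}, which is algebraic. If $\deg P\ge2$ and $\varepsilon\ne0$, its Toeplitz model
\eqref{toep} is not self-adjoint. Theorem \ref{main} provides a self-adjoint model of
degree one with matrix coefficients.}
\end{Example}

\begin{Remark}\label{comm}
{\rm The algebra $M_d$ in Theorem \ref{main} cannot be replaced by a commutative one,
such as the algebra of units in \cite{Le}. The Dyson equation would then take the form
$$
m_j(z)^{-1}=z-a_j-\sum_ls_{jl}\,m_l(z),\qquad a_j\in{\mathbb R},\quad s_{jl}\ge0 .
$$
After a translation, the $a_j$ and the support are positive, and this becomes a
polynomial system in $1/z$ with nonnegative coefficients. By the theorem of Banderier
and Drmota \cite{BD}, the Puiseux exponents of its solution at the radius of convergence
are dyadic rationals. The same is then true of $G_\mu$ at the largest point of the
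support and, by reflection, at the smallest one. But the Fuss--Catalan law on
$[0,27/4]$, given by $z^2G^3-zG+1=0$, has exponent $-2/3$ at $0$.}
\end{Remark}

\section{Operator monotone functions}
We conclude with the application announced in the introduction.

\begin{Definition}
{\rm A function $f:(0,\infty)\to(0,\infty)$ has a {\it free semidefinite
representation} if there are Hermitian matrices $C_0,\ldots,C_{s+2}$ with the following
property. For every $k$ and all Hermitian $V,T\in M_k$ with $V>0$, the inequality
$T\le f(V)$ holds if and only if
$$
C_0\otimes1+C_1\otimes V+C_2\otimes T+\sum_{j=1}^sC_{j+2}\otimes K_j\ge0
$$
for some Hermitian $K_1,\ldots,K_s\in M_k$.}
\end{Definition}

\begin{Theorem}
An operator monotone function $f:(0,\infty)\to(0,\infty)$ has a free semidefinite
representation if and only if it is algebraic.
\end{Theorem}
\pf If there is a representation, the case $k=1$ and the Tarski--Seidenberg theorem show
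that $f$ is semialgebraic. Being analytic, it is algebraic.

Conversely, let $f$ be algebraic and normalize it by $f(1)=1$. By L\"owner's theorem, in
the form given in \cite{KA}, there is a probability measure $\mu$ on $[0,1]$ such that
$$
f(z)=\int\frac{z\,d\mu(t)}{(1-t)z+t}
=1+m(z-1)-(z-1)^2\int\frac{t(1-t)\,d\mu(t)}{(1-t)z+t},
$$
where $m$ is the mean of $\mu$. The first formula says that $f(z)=wG_\mu(w)$ for
$w=z/(z-1)$. Hence $\mu$ is algebraic, and so is $\sigma=t(1-t)\mu$. If $\sigma=0$, then
$f$ is affine and there is nothing to prove. Otherwise, by Theorem \ref{main}, $\sigma$
is the spectral measure, in a vector $\xi\otimes\Omega$, of an operator \eqref{X} with
$0\le X\le1$.

For $V>0$, the operator $L=(1-X)\otimes V+X\otimes1$ is positive and invertible. It has
the form considered in Lemma \ref{vac}, with
$$
D=(1-A)\otimes V+A\otimes1,\qquad B_i=A_i\otimes(1-V),\qquad B_i'=B_i^* .
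$$
Let $K_*$ be the inverse of the vacuum compression of $L^{-1}$. Then $K_*>0$ and
$$
K_*=D-\sum_iB_i^*K_*^{-1}B_i,\qquad f(V)=1+m(V-1)-E^*K_*^{-1}E,
$$
where $E=\xi\otimes(V-1)$. Let $B$ be the column with entries $B_i$, and consider the
following inequalities for a Hermitian $K\in M_d\otimes M_k$:
\begin{equation}\label{lmi}
\begin{pmatrix}D-K&B^*\\B&1_n\otimes K\end{pmatrix}\ge0,\qquad
\begin{pmatrix}1+m(V-1)-T&E^*\\E&K\end{pmatrix}\ge0 .
\end{equation}
Their direct sum has the required form. If $T\le f(V)$, they hold with $K=K_*$.

Suppose now that they hold for some $K$. Take a finite vector $u=(u_w)$, indexed by
words, apply the first inequality to $(u_w,u_{1w},\ldots,u_{nw})$, and sum over $w$. All
terms containing $K$ cancel except the one at the vacuum, and we obtain
$$
\langle u_\Omega,Ku_\Omega\rangle\le\langle u,Lu\rangle .
$$
The infimum of the right side for fixed $u_\Omega$ is
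$\langle u_\Omega,K_*u_\Omega\rangle$. Thus $K\le K_*$. The second inequality in
\eqref{lmi} therefore holds with $K_*$ in place of $K$, which means that $T\le f(V)$.
\epf

\end{document}
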